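\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{paralist}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
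\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{Generalized prehomogeneous zeta integrals\\ through a matrix-valued $b$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	W.-W.\ Li proved the convergence, meromorphic continuation and functional equation of the zeta integrals formed from generalized matrix coefficients on a real spherical reductive prehomogeneous vector space, sphericity being understood over $\CC$. We give a short proof of these results. A twisted Capelli operator acts on the finite-dimensional space of coefficient maps as a matrix polynomial, whose leading term is scalar by the Leibniz rule. Its determinant is a $b$-function that governs both the continuation and the functional equation. Holonomic $\mathcal{D}$-modules, Knop's Harish-Chandra isomorphism and globalization theorems are not needed. The proof applies to every smooth Fréchet representation of moderate growth with finite multiplicity on the open orbit, and it requires no central character.
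\end{abstract}

{\scriptsize
\begin{tabular}{ll}
	\textbf{MSC (2020)} & 11S40; 11S90, 43A85 \\
	\textbf{Keywords} & Zeta integrals, prehomogeneous vector spaces, $b$-functions
\end{tabular}}

\tableofcontents

\section{Introduction}

\subsection{Main results}
The local zeta integrals of Godement--Jacquet and of Sato--Shintani both pair a Schwartz function on a vector space with a function on an open orbit. W.-W.\ Li \cite{Li23} brought them into one Archimedean theory. The purpose of this article is to give a simpler proof of his main theorems. We first summarize them; the full statements are in \S\ref{sec:statements}.

Let a connected reductive $\R$-group $G$ act linearly on a real vector space $X$, with a Zariski-open orbit $X^+$ whose complement is a hypersurface $f_1 \cdots f_r = 0$. Here the $f_i$ are the basic relative invariants. For a representation $\pi$ of $G(\R)$ on $V_\pi$, put
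\[ \NN_\pi(X^+) := \Hom_{G(\R)}\left(\pi, C^\infty(X^+)\right), \]
where the target consists of smooth half-densities. The \emph{generalized zeta integral} is
\[ Z_\lambda(\eta, v, \xi) := \int_{X^+(\R)} \eta(v)\, |f_1|^{\lambda_1} \cdots |f_r|^{\lambda_r}\, \xi , \]
for $\lambda \in \CC^r$, $\eta \in \NN_\pi(X^+)$, $v \in V_\pi$ and a Schwartz half-density $\xi$. The dual space $\check{X}$ carries similar integrals $\check{Z}_\lambda$. Suppose that $\pi$ is a smooth Fréchet representation of moderate growth and that $\NN_\pi(X^+)$ is finite-dimensional. We prove the following.

\begin{description}
	\item[Convergence (Theorem \ref{thm:conv})] For $\Re\lambda \gg 0$ the integral converges absolutely and is continuous in $(v, \xi)$.
	\item[Meromorphic continuation (Theorem \ref{thm:mero})] After division by a product of $\Gamma$-functions of affine forms with rational slopes, it extends to an entire family of continuous invariant bilinear forms.
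	\item[Functional equation (Theorem \ref{thm:LFE})] A unique meromorphic family of linear maps $\gamma(\pi, \lambda): \NN_\pi(\check{X}^+) \to \NN_\pi(X^+)$ satisfies
	\[ \check{Z}_\lambda(\check{\eta}, v, \FF\xi) = Z_\lambda\left(\gamma(\pi, \lambda)\check{\eta}, v, \xi\right), \]
	where $\FF$ is the Fourier transform.
\end{description}

In \cite{Li23}, $X^+$ is absolutely spherical and $\pi$ is an SAF (Casselman--Wallach) representation, which for the functional equation is required to have a central character. Our assumptions hold in that case, so we recover those theorems in full. They also hold whenever $X^+$ is merely real spherical and $\pi$ is SAF.

\subsection{Background}
For the trivial representation, the three statements are the fundamental theorem of prehomogeneous vector spaces \cite{SS74, Sa82, Ki03}. For a matrix algebra they belong to the theory of Godement--Jacquet \cite{GJ72}. Further families were treated by F.\ Sato \cite{Sa94} and by Bopp--Rubenthaler \cite{BR05}. Theories of $b$-functions with coefficients in finite-dimensional representations were developed by F.\ Sato \cite{Sa96} and L\H{o}rincz \cite{Lo21}.

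To our knowledge, the only earlier proof in the generality of spherical spaces is that of \cite{Li23}, which builds on \cite{Li18, Li19}. It has three main ingredients.
\begin{enumerate}
	\item The $K$-finite coefficients generate holonomic $\mathcal{D}$-modules. This yields their continuation, and a second argument passes to all smooth vectors.
	\item The $\gamma$-factor is constructed on $K$-finite vectors by elliptic regularity, and extended using growth estimates and the globalization theory of \cite{BK14}.
	\item A twisted Capelli operator is shown to be generically invertible on $\NN_\pi(\check{X}^+)$, by means of Knop's Harish-Chandra isomorphism and his formula for leading terms \cite{Kn94, Kn98}.
\end{enumerate}
The same method is adapted to some non-spherical spaces in \cite{Li20}.

\subsection{About the proofs}
Take polynomial relative invariants $h_\mu = |f|^\mu$ on $X$ and $\check{h}_\mu$ on $\check{X}$, with opposite eigencharacters. The operator
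\[ B_\mu(\lambda) = |f|^{-\lambda} \circ \check{h}_\mu(\partial) \circ |f|^{\lambda + \mu} \]
is invariant, so it acts on $\NN_\pi(X^+)$. It is a polynomial in $\lambda$. To reach the top degree in $\lambda$, every derivative must fall on $|f|^\lambda$. The top term is therefore multiplication by an invariant function, that is, by a constant. Consequently $b_\mu(\lambda) := \det B_\mu(\lambda)$ is a nonzero polynomial, and this observation replaces ingredient 3.

It replaces ingredient 1 as well. Cramer's rule turns $B_\mu$ into a Bernstein identity that holds for all $v \in V_\pi$ at once, and a count of degrees splits $b_\mu$ into linear factors. Since we never leave the smooth vectors, ingredient 2 reduces to the Sobolev lemma.

Several ideas are borrowed. The last step of the functional equation, in which a boundary term is killed by a power of a relative invariant and the parameter is shifted, is due to Sato--Shintani. Its formulation with twisted Capelli operators on $\NN_\pi(\check{X}^+)$ is Li's. The facts in \S\ref{sec:PVS} are classical, and Lemma \ref{lem:restriction} is a standard form of Frobenius reciprocity for distributions. Proposition \ref{prop:factor} is a case of the Ore--Sato theorem \cite[Appendix]{SSM90}, and the use of stabilizers in its proof comes from there. We prove all of these below, and we use no result of \cite{Li18, Li19, Li20, Li23}.

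\subsection{Organization of this article}
In \S\ref{sec:PVS} we set up the dual space and the Fourier transform. Generalized matrix coefficients and the precise theorems occupy \S\ref{sec:desiderata}. The $b$-function is studied in \S\ref{sec:b}. It is applied to the continuation in \S\ref{sec:conv-mero} and to the functional equation in \S\ref{sec:FE}. Appendix \ref{sec:finite} recalls a short proof of the known finiteness of multiplicities, so that this input can also be checked here.

\subsection{Conventions}
\paragraph*{Groups}
Groups act on varieties from the right and on functions from the left. We write $\mathfrak{g}$ for the Lie algebra of $G(\R)$. Fix a closed embedding $G \subset \GL_N$, and let $\|g\| \geq 1$ be the sum of the squares of the entries of $g$ and $g^{-1}$. Every regular function on $G$ is bounded on $G(\R)$ by a constant times a power of $\|g\|$.

\paragraph*{Representations}
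A smooth Fréchet representation $\pi$ has \emph{moderate growth} if, for every continuous semi-norm $p$, there are an integer $N$ and a continuous semi-norm $q$ with $p(\pi(g)v) \leq \|g\|^N q(v)$. It is \emph{SAF} if moreover its $K$-finite vectors form a finitely generated admissible $(\mathfrak{g}, K)$-module, where $K$ is a maximal compact subgroup; see \cite{BK14}. Intertwining operators are continuous.

\paragraph*{Analysis}
Inequalities in $\R^r$ are meant coordinatewise, and $\one = (1, \ldots, 1)$. A family $T_\lambda$ of bilinear forms on a product $V \times W$ of Fréchet spaces is called \emph{holomorphic} if each $T_\lambda(v, w)$ is holomorphic in $\lambda$ and if, locally in $\lambda$, one has $|T_\lambda(v, w)| \leq q(v)p(w)$ for fixed continuous semi-norms $q, p$. Taking locally uniform limits shows that $T_\lambda$ is then holomorphic on every element of the completed projective tensor product $V \hat{\otimes} W$. The polar set of a meromorphic family is the union of the polar sets of its values.

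\section{Prehomogeneous vector spaces}\label{sec:PVS}

\subsection{Relative invariants and duality}

\begin{hypothesis}\label{hyp:PVS}
	The group $G$ is connected and reductive over $\R$. It acts through an algebraic representation $\rho$ on a real vector space $X$ of dimension $n \geq 1$. There is a Zariski-open orbit $X^+$, and $\partial X := X \smallsetminus X^+$ is a hypersurface.
\end{hypothesis}

Write $\partial X = \{f_1 \cdots f_r = 0\}$ with $f_i \in \R[X]$ irreducible and pairwise non-proportional. The $f_i$ are homogeneous and satisfy $f_i(xg) = \omega_i(g) f_i(x)$. The characters $\omega_i$ form a basis of the lattice of eigencharacters of relative invariants \cite[Chapter 2]{Ki03}, and we use them to identify this lattice with $\Z^r$. The $G(\R)$-orbits in $X^+(\R)$ are open. There are finitely many of them, since a semi-algebraic set has finitely many connected components.

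By Mostow's theorem \cite{Mo55}, there is a Euclidean structure on $X$ for which the reductive group $\rho(G)$ is stable under transposition. Fix one, and use it to identify the vector spaces $\check{X}$ and $X$. The contragredient representation becomes $\check{\rho}(g) = {}^t\rho(g)^{-1}$.

\begin{lemma}\label{lem:dual}
	The triplet $(G, \check{\rho}, \check{X})$ satisfies Hypothesis \ref{hyp:PVS}. Its open orbit $\check{X}^+$ is the same set as $X^+$. Its basic relative invariants are $\check{f}_i := f_i$, with eigencharacters $\omega_i^{-1}$.
\end{lemma}
\begin{proof}
	As $\check{\rho}(G) = \rho(G)$, only the eigencharacters need checking. Regard $\omega_i$ as a character of $\rho(G)$. If $H$ is a skew-symmetric element of the Lie algebra of this group, then $f_i(xe^{tH}) = e^{t \dd\omega_i(H)} f_i(x)$ is bounded for $t \in \R$, so the real number $\dd\omega_i(H)$ is zero. Hence $\dd\omega_i$ is unchanged by transposition. By connectedness, so is $\omega_i$.
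\end{proof}

For $\lambda \in \CC^r$, set
\[ |\omega|^\lambda := \prod_i |\omega_i|^{\lambda_i}, \qquad |f|^\lambda := \prod_i |f_i|^{\lambda_i}, \qquad |\check{f}|^\lambda := \prod_i |\check{f}_i|^{-\lambda_i}. \]
The sign makes $|\omega|^\lambda$ the eigencharacter of both $|f|^\lambda$ and $|\check{f}|^\lambda$. Accordingly, $\lambda$ is replaced by $-\lambda$ when a result on $X$ is applied to $\check{X}$.

Let $E := (2\Z_{\geq 0})^r$. For $\mu \in E$, define the polynomials
\[ h_\mu := \prod_i f_i^{\mu_i} = |f|^\mu, \qquad \check{h}_\mu := \prod_i \check{f}_i^{\mu_i}, \qquad h := (f_1 \cdots f_r)^2 . \]
The common degree $d(\mu)$ of $h_\mu$ and $\check{h}_\mu$ is even and additive in $\mu$. Finally, put
\[ \varphi_\lambda := \sum_i \lambda_i f_i^{-1} \dd f_i . \]
This is an equivariant map from $X^+$ to the complexification of $\check{X}$, and it is linear in $\lambda$.

\begin{lemma}\label{lem:beta}
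	Let $\mu, \nu \in E$ with $\nu > 0$.
	\begin{compactenum}[(i)]
		\item The quantity $\beta_\mu(\lambda) := h_\mu(x) \check{h}_\mu(\varphi_\lambda(x))$ does not depend on $x \in X^+$. It is a homogeneous polynomial of degree $d(\mu)$ in $\lambda$, and $\beta_\mu(\nu) \neq 0$.
		\item The map $\varphi_\nu$ is an equivariant isomorphism from $X^+$ onto $\check{X}^+$.
	\end{compactenum}
\end{lemma}
\begin{proof}
	As a function of $x$, the quantity in (i) is regular and $G$-invariant, hence constant. Let $x_0$ maximize $h_\nu$ on the unit sphere; then $x_0 \in X^+(\R)$. The gradient of $h_\nu$ at $x_0$ is radial, so Euler's identity gives $\varphi_\nu(x_0) = d(\nu) x_0$. Therefore $\beta_\mu(\nu) = d(\nu)^{d(\mu)} h_\mu(x_0)^2 \neq 0$.

	The corresponding map on $\check{X}^+$ is given by the same formula. It is homogeneous of degree $-1$, so it sends $d(\nu)x_0$ back to $x_0$. The two composites are equivariant self-maps of an orbit having a fixed point, so they are the identity.
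\end{proof}

\subsection{Half-densities and Fourier transform}
We identify half-densities with functions by dividing by $|\dd x|^{1/2}$, where $\dd x$ is the Euclidean measure. Thus $C^\infty(X^+)$, $C^\infty_c(X^+)$ and $\Schw(X)$ are the usual spaces of functions on the real points, with the action
\[ (g \cdot u)(x) = |\det\rho(g)|^{1/2} u(xg). \]
The pairing $\int u\xi \dd x$ is invariant, and the action extends to distributions. The same conventions apply to $\check{X}$.

Fix an additive character $\psi(t) = e^{c_\psi t}$, with $c_\psi \in \sqrt{-1}\,\R^\times$. The Fourier transform
\[ \FF: \Schw(X) \to \Schw(\check{X}), \qquad \FF\xi(y) = \int_{X(\R)} \xi(x) \psi(\langle y, x \rangle) \dd x, \]
is an equivariant topological isomorphism. Polynomials on either space act on the other as differential operators with constant coefficients, and
\begin{equation}\label{eqn:Fourier}
	\FF(h_\mu \xi) = c_\psi^{-d(\mu)}\, h_\mu(\partial) \FF\xi .
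\end{equation}
Conjugation by $g \in G(\R)$ multiplies the operator $|f|^\lambda$ by $|\omega|^\lambda(g)$, and the operator $\check{h}_\mu(\partial)$ by $|\omega|^{-\mu}(g)$.

\section{Desiderata}\label{sec:desiderata}

\subsection{Coefficients of representations}
From now on, $(G, \rho, X)$ satisfies Hypothesis \ref{hyp:PVS} and $\pi$ satisfies the following.

\begin{hypothesis}\label{hyp:pi}
	The representation $\pi$ of $G(\R)$ is smooth, Fréchet and of moderate growth. The space $\NN_\pi(X^+) = \Hom_{G(\R)}(\pi, C^\infty(X^+))$ has finite dimension $k$.
\end{hypothesis}

We assume $k \geq 1$, since otherwise there is nothing to prove. By Lemma \ref{lem:beta} (ii), $\NN_\pi(\check{X}^+)$ also has dimension $k$. The twist $\pi_\lambda := \pi \otimes |\omega|^\lambda$ again satisfies the hypothesis, because
\[ \eta \mapsto \eta_\lambda, \qquad \eta_\lambda(v) := \eta(v)|f|^\lambda, \]
is a bijection $\NN_\pi(X^+) \to \NN_{\pi_\lambda}(X^+)$. We define $\check{\eta}_\lambda$ in the same way, using $|\check{f}|^\lambda$.

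Call $X^+$ \emph{real spherical} if a minimal parabolic $\R$-subgroup of $G$ has a Zariski-open orbit in it. This holds when $X^+$ is absolutely spherical, since the complexified parabolic contains a Borel subgroup.

\begin{theorem}[Kobayashi--Oshima \cite{KO13}; see also \cite{KS16, AGKL16}]\label{thm:finite}
	If $X^+$ is real spherical, every SAF representation satisfies Hypothesis \ref{hyp:pi}.
\end{theorem}

A proof is recalled in Appendix \ref{sec:finite}.

Derivatives of coefficients are again expressed by coefficients. Indeed, $X^+$ is affine and homogeneous, so the vector fields coming from $\mathfrak{g}$ generate all algebraic vector fields over $\R[X^+] = \R[X][h^{-1}]$. On half-densities, an element of $\mathfrak{g}$ acts by its vector field plus a constant. By induction, for each multi-index $\alpha$ there are finitely many $a_j \in \R[X][h^{-1}]$ and $u_j \in U(\mathfrak{g})$ such that
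\begin{equation}\label{eqn:derivative}
	\partial^\alpha \eta(v) = \sum_j a_j\, \eta(\pi(u_j)v)
\end{equation}
for every $\mathfrak{g}$-equivariant linear map $\eta$ from $V_\pi$ to the distributions on $X^+(\R)$.

\begin{lemma}\label{lem:restriction}
	Let $T$ be a jointly continuous invariant bilinear form on $\pi_\lambda \times \Schw(X)$. There is a unique $\eta \in \NN_\pi(X^+)$ such that
	\[ T(v, \xi) = \int_{X^+(\R)} \eta(v)|f|^\lambda \xi, \qquad v \in V_\pi, \; \xi \in C^\infty_c(X^+). \]
\end{lemma}
\begin{proof}
	The formula defines $\eta(v)$ uniquely as a distribution on $X^+(\R)$. The map $\eta$ is weakly continuous and $G(\R)$-equivariant for $\pi$, hence $\mathfrak{g}$-equivariant. By joint continuity, all the $\eta(v)$ have order at most some fixed $m$. By \eqref{eqn:derivative}, the same is true of all their derivatives. Thus every derivative of $\eta(v)$ lies in the Sobolev space $H^{-m-n}_{\mathrm{loc}}$, and $\eta(v)$ is smooth by the Sobolev lemma. The closed graph theorem shows that $\eta: V_\pi \to C^\infty(X^+)$ is continuous.
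\end{proof}

\subsection{Statement of the main theorems}\label{sec:statements}

\begin{definition}
	For $\eta \in \NN_\pi(X^+)$, $v \in V_\pi$ and $\xi \in \Schw(X)$, set
	\[ Z_\lambda(\eta, v, \xi) := \int_{X^+(\R)} \eta(v) |f|^\lambda \xi . \]
	The integral $\check{Z}_\lambda$ on $\check{X}$ is defined in the same way, with $|\check{f}|^\lambda$ in place of $|f|^\lambda$.
\end{definition}

Rescaling the basic relative invariants multiplies these integrals by exponentials in $\lambda$. This affects none of the statements below.

\begin{theorem}\label{thm:conv}
	There is $\kappa \in \R^r$, depending only on $\pi$ and $(G, \rho, X)$, such that $Z_\lambda(\eta, v, \xi)$ converges absolutely for $\Re\lambda \geq \kappa$ and all $\eta, v, \xi$. On a neighborhood of this region, $Z_\lambda(\eta, \cdot, \cdot)$ is a holomorphic family of jointly continuous bilinear forms on $V_\pi \times \Schw(X)$. Each $Z_\lambda(\eta, v, \xi)$ is bounded on vertical strips there.
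\end{theorem}

\begin{theorem}\label{thm:mero}
	Let $a \in \Z^r$ with $a > 0$. There are $t \geq 1$ and non-constant affine functions $\alpha_1, \ldots, \alpha_t$ on $\CC^r$, with rational linear parts, such that the following hold for every $\eta \in \NN_\pi(X^+)$. Put
	\[ L(\lambda) := \prod_{i=1}^t \Gamma(\alpha_i(\lambda))^{-1}, \qquad H_i := \{\lambda : \alpha_i(\lambda) = 1\}. \]
	\begin{compactenum}[(i)]
		\item $L(\lambda) Z_\lambda(\eta, \cdot, \cdot)$ extends to a holomorphic family, over all of $\CC^r$, of jointly continuous bilinear forms on $V_\pi \times \Schw(X)$.
		\item For every $\lambda \in \CC^r$, this form is $G(\R)$-invariant on $\pi_\lambda \times \Schw(X)$.
		\item The polar set of $Z_\lambda(\eta, \cdot, \cdot)$ is a union of some of the hyperplanes $H_i - ma$, with $1 \leq i \leq t$ and $m \in \Z_{\geq 1}$.
	\end{compactenum}
\end{theorem}

\begin{theorem}\label{thm:LFE}
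	There is a meromorphic family of linear maps $\gamma(\pi, \lambda): \NN_\pi(\check{X}^+) \to \NN_\pi(X^+)$ such that, off the poles of $Z_\lambda$ and $\check{Z}_\lambda$,
	\begin{equation}\label{eqn:LFE}
		\check{Z}_\lambda(\check{\eta}, v, \FF\xi) = Z_\lambda\left(\gamma(\pi, \lambda)\check{\eta}, v, \xi\right)
	\end{equation}
	for all $\check{\eta} \in \NN_\pi(\check{X}^+)$, $v \in V_\pi$ and $\xi \in \Schw(X)$. It has the following properties.
	\begin{compactenum}[(i)]
		\item It is determined by \eqref{eqn:LFE}, even if $\xi$ is restricted to $C^\infty_c(X^+)$.
		\item If $L'$ is an entire function and $L'(\lambda)\check{Z}_\lambda(\check{\eta}, \cdot, \cdot)$ is entire, then $L'(\lambda)\gamma(\pi, \lambda)\check{\eta}$ is entire.
		\item $\left(\gamma(\pi, \lambda + \nu)\check{\eta}\right)_\lambda = \gamma(\pi_\lambda, \nu)\check{\eta}_\lambda$ for all $\lambda$, as meromorphic families in $\nu$.
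	\end{compactenum}
\end{theorem}

In view of Theorem \ref{thm:finite}, these statements contain the three main theorems of \cite[\S 3.2]{Li23}. Note that $L$ does not depend on $\eta$.

\begin{example}
	Hypothesis \ref{hyp:pi} also covers the following cases.
	\begin{compactenum}[(a)]
		\item SAF representations, when $X^+$ is real spherical but not absolutely spherical. For instance, let the product of the compact group $\SO(n)$ and $\GL_n$ act on $n \times n$ matrices. The open orbit is real spherical by the Iwasawa decomposition, while for $n \geq 3$ a Borel subgroup has dimension less than $n^2$.
		\item Finite-dimensional $\pi$, for any triplet satisfying Hypothesis \ref{hyp:PVS}. Here $k$ is at most $\dim \pi$ times the number of $G(\R)$-orbits in $X^+(\R)$.
		\item The Archimedean setting of \cite{Li20}, where $\pi$ is inflated from a quotient $G/N$ under which $X^+/N$ is spherical.
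	\end{compactenum}
\end{example}

\section{Invariant differential operators}\label{sec:b}

\subsection{The matrix-valued \texorpdfstring{$b$}{b}-function}
For $\mu \in E$ and $\lambda \in \CC^r$, the differential operator
\[ B_\mu(\lambda) := |f|^{-\lambda} \circ \check{h}_\mu(\partial) \circ |f|^{\lambda + \mu} \]
on $X^+(\R)$ commutes with $G(\R)$, because the eigencharacters of its three factors cancel. It therefore acts on $\NN_\pi(X^+)$ by composition. Put
\[ b_\mu(\lambda) := \det\left( B_\mu(\lambda) \mid \NN_\pi(X^+) \right). \]

\begin{proposition}\label{prop:leading}
	As a function with values in $\End \NN_\pi(X^+)$, $B_\mu$ is a polynomial of degree $d(\mu)$ with top homogeneous part $\beta_\mu \cdot \mathrm{id}$. Hence $b_\mu$ is a nonzero polynomial of degree $k\, d(\mu)$, with top homogeneous part $\beta_\mu^k$.
\end{proposition}
\begin{proof}
	Conjugation by $|f|^\lambda$ turns $\partial$ into $\partial + \varphi_\lambda$, so
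	\[ B_\mu(\lambda) = \check{h}_\mu(\partial + \varphi_\lambda) \circ h_\mu . \]
	This is a polynomial in $\lambda$ of degree at most $d(\mu)$. Its coefficients are linear combinations of its values, so they are invariant operators and act on $\NN_\pi(X^+)$. The part of degree $d(\mu)$ is multiplication by $\check{h}_\mu(\varphi_\lambda) h_\mu$. By Lemma \ref{lem:beta} (i), this is the scalar $\beta_\mu(\lambda)$, which is not identically zero.
\end{proof}

\subsection{Linear factors}
The next result serves only to give the denominator $L$ its stated form.

\begin{proposition}\label{prop:factor}
	Let $\mu \in E$ with $\mu > 0$. Then $b_\mu = c\, \alpha_1 \cdots \alpha_t$, where $c \in \CC^\times$ and the $\alpha_i$ are affine functions with rational linear parts satisfying $\alpha_i(\lambda + \mu) = \alpha_i(\lambda) + 1$.
\end{proposition}
\begin{proof}
	For $\nu, \nu' \in E$ the definition gives $B_{\nu + \nu'}(\lambda) = B_\nu(\lambda) B_{\nu'}(\lambda + \nu)$, whence
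	\[ b_{\nu + \nu'}(\lambda) = b_\nu(\lambda)\, b_{\nu'}(\lambda + \nu). \]
	Let $p$ be an irreducible factor of $b_\mu$, and let $\nu \in \{0, 2, \ldots, 2N\}^r$. By this relation, $p(\cdot + \nu)$ divides $b_{\mu + \nu}$, which divides $b_{\mu + 2N\one}$. The last polynomial is nonzero of degree $O(N)$. Proportional translates of $p$ are equal, since they have the same top homogeneous part. So only $O(N)$ of these translates are distinct.

	Let $S$ be the stabilizer of $p$ under translation by $(2\Z)^r$. If $(2\Z)^r/S$ had rank at least $2$, two of the standard generators would be independent in it, and there would be at least $(N+1)^2$ distinct translates. Hence $S$ has rank at least $r - 1$. The non-constant polynomial $p$ is invariant under the Zariski closure of $S$, which is its complex span. So $p$ is a polynomial in a single rational linear form. Being irreducible, it has degree one.

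	The linear part of $p$ divides $\beta_\mu^k$, so by Lemma \ref{lem:beta} (i) it does not vanish at $\mu$. Dividing $p$ by this value gives the required normalization.
\end{proof}

\section{Convergence and meromorphic continuation}\label{sec:conv-mero}

\subsection{Proof of convergence}

\begin{proposition}\label{prop:growth}
	For each $\eta \in \NN_\pi(X^+)$ and each multi-index $\alpha$, there are $N, N' \in \Z_{\geq 0}$ and a continuous semi-norm $q$ on $V_\pi$ such that
	\[ |\partial^\alpha \eta(v)(x)| \leq q(v)\, (1 + |x|)^{N'} h(x)^{-N}, \qquad v \in V_\pi, \; x \in X^+(\R). \]
\end{proposition}
\begin{proof}
	By \eqref{eqn:derivative} we may assume $\alpha = 0$. Choose representatives $x_j$ of the finitely many $G(\R)$-orbits, and let
	\[ w(x) := \inf\{ \|g\| : x = x_j g \text{ for some } j \}. \]
	We have $\eta(v)(x_j g) = |\det\rho(g)|^{-1/2}\, \eta(\pi(g)v)(x_j)$. Moderate growth therefore gives $|\eta(v)(x)| \leq q(v) w(x)^M$ for suitable $q$ and $M$. It remains to bound $w$.

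	The orbit maps are open, so $w$ is locally bounded. Its supremum $W(R)$ over the compact set $\{|x| \leq R, \; h(x) \geq R^{-1}\}$ is thus finite for all large $R$. By the Tarski--Seidenberg theorem, $W$ is semi-algebraic. A semi-algebraic function of one variable is eventually bounded by a power of that variable \cite[Proposition 2.6.1]{BCR98}, so $W(R) \leq R^{M'}$ for $R \geq R_0$, say with $R_0 \geq 1$. Now take $R = R_0 (1 + |x|)(1 + h(x))/h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
	Apply Proposition \ref{prop:growth} with $\alpha = 0$ to a basis of $\NN_\pi(X^+)$. After enlarging $N'$, one value of $N$ serves for all $\eta$. If $\Re\lambda$ stays in a compact subset of $\{\Re\lambda > 2N\one\}$, then $|f|^{\Re\lambda} h^{-N}$ is bounded by a fixed polynomial. The integrand is then at most $q(v)(1 + |x|)^{N''}|\xi(x)|$, uniformly in $\lambda$. All assertions follow by dominated convergence, with $\kappa = (2N + 1)\one$.
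\end{proof}

\subsection{Proof of meromorphic continuation}

\begin{lemma}\label{lem:parts}
	Let $\mu \in E$. For $\Re\lambda \gg 0$ and all $\eta, v, \xi$,
	\begin{equation}\label{eqn:Bernstein}
		Z_\lambda\left(B_\mu(\lambda)\eta, v, \xi\right) = Z_{\lambda + \mu}\left(\eta, v, \check{h}_\mu(\partial)\xi\right).
	\end{equation}
\end{lemma}
\begin{proof}
	Let $u := |f|^{\lambda + \mu}\eta(v)$. By Proposition \ref{prop:growth} and the Leibniz rule, for $\Re\lambda \gg 0$ the derivatives of $u$ of order at most $d(\mu)$ are bounded by $h$ times a polynomial. The lower bound on $\Re\lambda$ can be taken independent of $\eta$ and $v$. As $h$ vanishes to second order along $\partial X$, the extension of $u$ by zero is of class $C^{d(\mu)}$ on $X(\R)$, with polynomially bounded derivatives. Since $d(\mu)$ is even, integration by parts gives $\int (\check{h}_\mu(\partial)u)\, \xi = \int u\, \check{h}_\mu(\partial)\xi$. This is \eqref{eqn:Bernstein}.
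\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
	Take $\mu = 2a$, and let $c, \alpha_1, \ldots, \alpha_t$ be as in Proposition \ref{prop:factor}. The identity $\Gamma(z + 1) = z\Gamma(z)$ gives $cL(\lambda) = b_\mu(\lambda)L(\lambda + \mu)$. Let $B'(\lambda)$ be the adjugate of $B_\mu(\lambda)$ on $\NN_\pi(X^+)$. It is polynomial in $\lambda$, and $B_\mu B' = b_\mu \cdot \mathrm{id}$. Substituting $B'(\lambda)\eta$ for $\eta$ in \eqref{eqn:Bernstein}, we obtain for $\Re\lambda \gg 0$
	\[ L(\lambda) Z_\lambda(\eta, v, \xi) = c^{-1} L(\lambda + \mu) Z_{\lambda + \mu}\left(B'(\lambda)\eta, v, \check{h}_\mu(\partial)\xi\right). \]
	Suppose that the families $L(\lambda)Z_\lambda(\eta, \cdot, \cdot)$ are holomorphic on $\{\Re\lambda > \kappa - j\mu\}$ for all $\eta$. Then the right-hand side extends them holomorphically to $\{\Re\lambda > \kappa - (j+1)\mu\}$. Induction on $j$ proves (i).

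	The invariance in (ii) is a change of variables for $\Re\lambda \gg 0$, and it persists by analytic continuation. For (iii), the zero set of $L$ is the locally finite union of the hyperplanes $H_i - 2ja$ with $j \geq 1$. The polar set of a meromorphic function is empty or of pure codimension one. If it is contained in this union, it therefore consists of some of these hyperplanes.
\end{proof}

The identity \eqref{eqn:Bernstein} now holds between meromorphic families, for every $\mu \in E$. So do the following, which are immediate in the range of convergence:
\begin{align}
	Z_\lambda(\eta, v, h_\mu \xi) & = Z_{\lambda + \mu}(\eta, v, \xi), && \mu \in E, \label{eqn:shift} \\
	Z_\nu(\eta_\lambda, v, \xi) & = Z_{\lambda + \nu}(\eta, v, \xi), && \lambda \in \CC^r, \label{eqn:twist} \\
	Z_\lambda(\eta, v, \xi) & = \int_{X^+(\R)} \eta(v)|f|^\lambda \xi, && \xi \in C^\infty_c(X^+). \label{eqn:interior}
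\end{align}

\section{Functional equation}\label{sec:FE}
Write $\check{L}(\lambda)$ for a denominator of $\check{Z}_\lambda$ given by Theorem \ref{thm:mero}.

\subsection{The \texorpdfstring{$\gamma$}{gamma}-factor}

\begin{proposition}\label{prop:weak}
	There is a unique meromorphic family $\gamma(\pi, \lambda)$ satisfying \eqref{eqn:LFE} for all $\xi \in C^\infty_c(X^+)$. It has the properties (i)--(iii) of Theorem \ref{thm:LFE}.
\end{proposition}
\begin{proof}
	If $\check{L}(\lambda) \neq 0$, then $(v, \xi) \mapsto \check{Z}_\lambda(\check{\eta}, v, \FF\xi)$ is a continuous invariant form on $\pi_\lambda \times \Schw(X)$. Define $\gamma(\pi, \lambda)\check{\eta}$ to be the element attached to it by Lemma \ref{lem:restriction}. By \eqref{eqn:interior}, this is the unique solution of \eqref{eqn:LFE} for $\xi \in C^\infty_c(X^+)$. In particular it is linear in $\check{\eta}$, and (i) holds.

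	Fix any $\lambda_0 \in \CC^r$. The linear forms $\eta \mapsto \int \eta(v)|f|^{\lambda_0}\xi$, with $v \in V_\pi$ and $\xi \in C^\infty_c(X^+)$, separate the points of $\NN_\pi(X^+)$. We can thus choose $k$ pairs $(v_j, \xi_j)$ for which
	\[ R_\lambda: \NN_\pi(X^+) \to \CC^k, \qquad \eta \mapsto \left( \int \eta(v_j)|f|^\lambda \xi_j \right)_{j}, \]
	is invertible at $\lambda_0$. The family $R_\lambda$ is entire, so $R_\lambda^{-1}$ is holomorphic near $\lambda_0$. There we have
	\[ \gamma(\pi, \lambda)\check{\eta} = R_\lambda^{-1}\left( \check{Z}_\lambda(\check{\eta}, v_j, \FF\xi_j) \right)_j . \]
	This proves meromorphy and (ii). It also shows that $\gamma(\pi, \lambda)\check{\eta}$ is holomorphic wherever $\check{Z}_\lambda(\check{\eta}, \cdot, \cdot)$ is.

	For (iii), apply $Z_\nu(\cdot, v, \xi)$ to both sides, with $\xi \in C^\infty_c(X^+)$. By \eqref{eqn:twist} and its analogue on $\check{X}$, both give $\check{Z}_{\lambda + \nu}(\check{\eta}, v, \FF\xi)$. Hence they are equal.
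\end{proof}

\subsection{Proof of functional equation}
We use one standard fact \cite[Theorem 2.3.3]{Ho90}. A distribution of order at most $m$ annihilates every test function whose derivatives of order at most $m$ vanish on its support.

\begin{proof}[Proof of Theorem \ref{thm:LFE}]
	Abbreviate $\gamma(\pi, \lambda)$ to $\gamma(\lambda)$. Only \eqref{eqn:LFE} for general $\xi$ remains to be proved. Consider
	\[ \Delta_\lambda(\check{\eta}, v, \xi) := \check{Z}_\lambda(\check{\eta}, v, \FF\xi) - Z_\lambda(\gamma(\lambda)\check{\eta}, v, \xi). \]
	Near a point where $L\check{L} \neq 0$, this is a holomorphic family of bilinear forms in $(v, \xi)$. So there are a small ball $U$ and an integer $m$ such that all the tempered distributions $\Delta_\lambda(\check{\eta}, v, \cdot)$ with $\lambda \in U$ have order at most $m$. They are supported on $\partial X$ by Proposition \ref{prop:weak}.

	Take $\mu = 2(m+1)\one$, so that $h_\mu = h^{m+1}$. By the fact just recalled,
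	\begin{equation}\label{eqn:killed}
		\Delta_\lambda(\check{\eta}, v, h_\mu \xi) = 0
	\end{equation}
	for $\lambda \in U$ and compactly supported $\xi$. By density and analytic continuation, \eqref{eqn:killed} holds for all $\xi \in \Schw(X)$ and identically in $\lambda$.

	Let $\check{B}_\mu$ be the operator of \S\ref{sec:b} for the dual triplet, and set
	\[ A(\lambda) := c_\psi^{-d(\mu)} \check{B}_\mu(-\lambda - \mu) = c_\psi^{-d(\mu)}\, |\check{f}|^{-\lambda - \mu} \circ h_\mu(\partial) \circ |\check{f}|^\lambda . \]
	By Proposition \ref{prop:leading}, this is a polynomial family of endomorphisms of $\NN_\pi(\check{X}^+)$ whose determinant is not identically zero. For every $\xi \in \Schw(X)$,
	\begin{align*}
		\check{Z}_{\lambda + \mu}(A(\lambda)\check{\eta}, v, \FF\xi)
		& = \check{Z}_\lambda(\check{\eta}, v, \FF(h_\mu \xi)) && \text{by \eqref{eqn:Bernstein} on $\check{X}$ and \eqref{eqn:Fourier}} \\
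		& = Z_\lambda(\gamma(\lambda)\check{\eta}, v, h_\mu \xi) && \text{by \eqref{eqn:killed}} \\
		& = Z_{\lambda + \mu}(\gamma(\lambda)\check{\eta}, v, \xi) && \text{by \eqref{eqn:shift}.}
	\end{align*}
	Replace $\check{\eta}$ by $A(\lambda)^{-1}\check{\eta}$. This gives \eqref{eqn:LFE} at the parameter $\lambda + \mu$, for all Schwartz $\xi$, with the meromorphic factor $\gamma(\lambda)A(\lambda)^{-1}$. By the uniqueness in Proposition \ref{prop:weak}, that factor is $\gamma(\lambda + \mu)$.
\end{proof}

\begin{remark}
	The map $\gamma(\pi, \lambda)$ is bijective wherever $L\check{L} \neq 0$. Indeed, if it kills $\check{\eta}$, then $\check{Z}_\lambda(\check{\eta}, \cdot, \cdot) = 0$ by \eqref{eqn:LFE}, so $\check{\eta} = 0$ by \eqref{eqn:interior} on $\check{X}$. Its source and target have the same dimension.
\end{remark}

\appendix
\section{Finite multiplicities}\label{sec:finite}
The following argument is a variant of the Casselman--Osborne lemma, and is not new; compare \cite[Proposition 4.2.2]{AGKL16} and \cite{KS16}.

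\begin{proof}[Proof of Theorem \ref{thm:finite}]
	Let $\mathfrak{g} = \mathfrak{k} \oplus \mathfrak{s}$ be a Cartan decomposition. Let $\mathfrak{p} = \mathfrak{m} \oplus \mathfrak{a} \oplus \mathfrak{n}$ be a minimal parabolic subalgebra with $\mathfrak{m} \subset \mathfrak{k}$ and $\mathfrak{a} \subset \mathfrak{s}$, and let $\bar{\mathfrak{p}}$ be its opposite. Identify $\mathfrak{g}$ with its dual by a non-degenerate invariant form for which $\mathfrak{k}^\perp = \mathfrak{s}$.

	Let $V$ be the $(\mathfrak{g}, K)$-module of $\pi \otimes |\det\rho|^{-1/2}$, and let $\mathfrak{g}_x$ be the stabilizer of $x \in X^+(\R)$. On the $G(\R)$-orbit of $x$, an element $\eta \in \NN_\pi(X^+)$ is determined by the linear form $v \mapsto \eta(v)(x)$ on the dense subspace $V$. This form vanishes on $\mathfrak{g}_x V$. It thus suffices to find, in each orbit, a point $x$ with $\dim V/\mathfrak{g}_x V < \infty$.

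	Let $V_0$ be a finite sum of $K$-isotypic components that generates $V$, and filter $V$ by the spaces $U_j(\mathfrak{g})V_0$. They are stable under $\mathfrak{k}$ and under the center of $U(\mathfrak{g})$. Hence the finitely generated $S(\mathfrak{g}_{\CC})$-module $\gr V$ is killed by $\mathfrak{k}$ and by the homogeneous invariants of positive degree. In other words, it is supported in the cone $\mathcal{C}$ of nilpotent elements of $\mathfrak{s}_{\CC}$. Suppose that
	\begin{equation}\label{eqn:transversal}
		\mathcal{C} \cap (\mathfrak{g}_x^\perp)_{\CC} = \{0\}.
	\end{equation}
	Then $\gr V/\mathfrak{g}_x \gr V$ is supported at the origin, so it is finite-dimensional. It surjects onto $\gr(V/\mathfrak{g}_x V)$, and we are done.

	To arrange \eqref{eqn:transversal}, write $Y = Y_+ + Y_-$ along $\mathfrak{g}_{\CC} = \mathfrak{n}_{\CC} \oplus \bar{\mathfrak{p}}_{\CC}$. Use a Hermitian norm for which the $\mathfrak{a}$-weight spaces are orthogonal. If $Y \in \mathcal{C}$ has $Y_+ = 0$, then $Y$ lies in $(\mathfrak{s} \cap \bar{\mathfrak{p}})_{\CC} = \mathfrak{a}_{\CC}$, so it is semisimple as well as nilpotent, and $Y = 0$. By compactness, there is $\delta > 0$ with $|Y_+| \geq \delta |Y|$ on $\mathcal{C}$.

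	The condition $\mathfrak{g}_x + \mathfrak{p} = \mathfrak{g}$ is Zariski-open and, by real sphericity, non-empty. So it holds at some point $x$ of the given orbit. Then $\mathfrak{g}_x^\perp \cap \mathfrak{n} = 0$, and $|Y_+| \leq C|Y_-|$ on $(\mathfrak{g}_x^\perp)_{\CC}$ for some $C > 0$. Choose $g \in \exp\mathfrak{a}$ such that $\Ad(g)$ has norm less than $\delta/C$ on $\mathfrak{n}_{\CC}$ and does not decrease norms on $\bar{\mathfrak{p}}_{\CC}$. Every nonzero $Y \in \Ad(g)(\mathfrak{g}_x^\perp)_{\CC}$ then satisfies $|Y_+| < \delta|Y|$. Hence \eqref{eqn:transversal} holds at $xg^{-1}$.
\end{proof}

\end{document}
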